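\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[font=small]{caption}
\usepackage{tikz}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}

\newcommand{\myparagraph}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\mycase}[1]{\smallskip\noindent\underline{Case~#1}:}
\newcommand{\stc}{\mathrm{stc}}
\newcommand{\STC}{\textsf{STC}}
\newcommand{\NP}{\ensuremath{\mathbb{NP}}}
\newcommand{\wall}{\mathcal{W}}

\title{A Short Hardness Proof for Spanning-Tree Congestion\\ in Graphs of Degree Three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The spanning-tree congestion problem (\STC) asks for a spanning tree of a given graph whose largest
fundamental cut is as small as possible. Atalig et al.\ recently proved that \STC\ is \NP-hard for graphs of
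maximum degree~$3$, using double-weighted edges and several layers of gadgets.
We give a short proof of this theorem by a direct reduction from $3$-coloring.
It uses no edge weights, and all it needs to know about an optimal tree is that one of its edges
splits a set of marked vertices in a balanced way.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}
\label{sec: introduction}

Let $T$ be a spanning tree of a connected graph $G$, and route every edge of $G$ along the path of $T$
between its endpoints. The largest number of routes sharing an edge of $T$ is the congestion of $T$.
The \emph{spanning-tree congestion problem} (\STC) is to find a tree that minimizes this quantity.
The optimum is denoted $\stc(G)$, and the decision version asks whether $\stc(G)\le K$ for a given integer~$K$.

The parameter was formalized by Ostrovskii~\cite{ostrovskii}, and L\"owenstein~\cite{lowenstein} showed that computing
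it is \NP-hard. Hardness holds even for each fixed $K\ge5$~\cite{luu}, but the problem can be solved in linear time
when both $K$ and the maximum degree are fixed~\cite{bodlaender-stc}. Kolman~\cite{kolman24} asked what happens if only
the degree is bounded. Lampis et al.~\cite{lampis} proved \NP-hardness for degree~$8$, and
Atalig, Chrobak, D\"urr, Kolman, Luu, Sgall and Zhu~\cite{atalig} then obtained the best possible bound:

\begin{theorem}[{\cite[Theorem~1.1]{atalig}}]\label{thm: main}
\STC\ is \NP-hard even when every vertex of the input graph has degree at most~$3$.
\end{theorem}

Their proof, the only one we are aware of, starts from a special variant of SAT and produces a graph with
double-weighted edges, both taken from~\cite{luu}. High-degree vertices are simulated by ``flower'' gadgets.
Double weights are in turn simulated by grid-like gadgets, whose exact congestion is determined using planar duality and
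whose correctness rests on an argument from~\cite{lampis}. A truth assignment is recovered by
analyzing how a tree can traverse the gadgets.

\myparagraph{Our contribution.}
We give a simpler proof of Theorem~\ref{thm: main} (see Section~\ref{sec: hardness}) that needs none of these tools.
We express $3$-colorability as a question about balanced cuts in a dense graph, replace each vertex of that graph by a wall,
and add one path for each color. A coloring gives a good tree at once. Conversely, we read a coloring off
the cut induced by a \emph{single} edge of a good tree, so we never need to know how the tree runs through the graph.

The only result used without proof is the \NP-completeness of $3$-coloring for $4$-regular graphs~\cite{dailey}.
Like the proof in~\cite{atalig}, ours extends to $3$-regular graphs.
(That paper also contains a separate algorithmic result on $K$-edge-connected graphs, which we do not revisit.)

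\myparagraph{Other related work.}
The individual ingredients of our proof are known.
Balanced cuts are a standard source of lower bounds on congestion. They underlie Kolman's approximation algorithm for
\STC~\cite{kolman25}, as well as earlier work on the variant where the tree need not be a subgraph of
$G$~\cite{khuller}, a variant that Seymour and Thomas proved \NP-hard~\cite{seymour}.
Closest in outline to our argument is that of Hershkowitz and Huang~\cite{hershkowitz}, who replace vertices by expanders and
cut the tree at a centroid. They rule out constant-factor approximations for \STC, but assume the Small Set Expansion Hypothesis,
and their theorem is stated for an unspecified constant degree bound. For general graphs, approximation within $2-\varepsilon$
is \NP-hard~\cite{atalig-approx}.

Grids and walls were used to lower degrees in hardness proofs for treewidth~\cite{bodlaender-thilikos,bodlaender-cubic}, and
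they appear in~\cite{lampis,atalig} in a different role, as simulators of double weights.
Lemma~\ref{lem: dense} combines two classical devices: encoding colorings as independent sets in a product with
a clique~\cite{plesnevich}, and complementing a graph to turn large cuts into small balanced ones~\cite{garey}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Preliminaries}
\label{sec: preliminaries}

All graphs are simple, undirected and unweighted, and $[r]=\{1,\dots,r\}$.
For $X\subseteq V(G)$, the \emph{cut} $\partial_G X$ is the set of edges of $G$ with exactly one endpoint in $X$.
If $e$ is an edge of a tree $T$, the vertex sets of the two components of $T-e$ are the \emph{shores} of $e$.
When $T$ is a spanning tree of $G$, the \emph{congestion of $e$} is $|\partial_G X|$, where $X$ is either shore.
Thus $\stc(G)\le K$ means that $G$ has a spanning tree in which each edge has congestion at most $K$.

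We use the following folklore fact.

\begin{lemma}\label{lem: balanced}
Let $t$ be a positive integer, and let $T$ be a tree of maximum degree at most $3$ with $3t$ marked vertices.
Then some edge of $T$ has at least $t$ marked vertices in each shore.
\end{lemma}

\begin{proof}
Suppose not. For each edge, select a shore with at most $t-1$ marked vertices and direct the edge away from it.
As $T$ has more vertices than edges, some vertex $z$ has no outgoing edge. Each of the at most three components of $T-z$ is then
a selected shore, so at most $3(t-1)+1<3t$ vertices are marked, a contradiction.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{\NP-Hardness for Graphs of Degree $3$}
\label{sec: hardness}

This section contains the proof of Theorem~\ref{thm: main}. It is \NP-complete to decide whether a given $4$-regular graph $F$ has a proper
vertex coloring with three colors~\cite{dailey}. Fix such a graph $F$ and let $n=|V(F)|$. By taking disjoint copies of $F$, we may assume that $n\ge24$.

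\myparagraph{Colorings as balanced cuts.}
Think of a pair $(u,i)\in V(F)\times\mathbb{Z}_3$ as giving color $i$ to vertex $u$.
Two distinct pairs $(u,i)$ and $(v,j)$ are in \emph{conflict} if $u=v$, or if $i=j$ and $uv\in E(F)$.
Let $H$ be the graph on these $3n$ pairs in which two distinct pairs are adjacent when they are \emph{not} in conflict. Put
\[
 d=3n-7 \qquad\text{and}\qquad k=n(2n-6).
\]
Each pair is in conflict with exactly $2+4$ others, so $H$ is $d$-regular.

\begin{lemma}\label{lem: dense}
The graph $H$ has the following properties:
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item If $F$ is $3$-colorable, then $V(H)$ has a partition $V_0,V_1,V_2$ such that $|\partial_H S|\le k$ for every set $S$ contained in
one of the parts.
\item If $|\partial_H S|\le k$ for some set $S$ with $n\le|S|\le2n$, then $F$ is $3$-colorable.
\end{enumerate}
\end{lemma}

\begin{proof}
If $S\subseteq V(H)$ has $s$ vertices with $q$ conflicts among them, then
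\begin{equation}\label{eq: cut in H}
 |\partial_H S| \;=\; sd-s(s-1)+2q \;=\; k+(s-n)(2n-6-s)+2q .
\end{equation}

(i) Given a proper coloring $\chi:V(F)\to\mathbb{Z}_3$, let $V_i=\{(u,\chi(u)+i): u\in V(F)\}$. These three sets partition $V(H)$.
Any $S\subseteq V_i$ has $q=0$ and $s\le n\le 2n-6$, so~\eqref{eq: cut in H} gives $|\partial_H S|\le k$.

(ii) Replacing $S$ by its complement if necessary, we have $n\le s\le 3n/2<2n-6$. Then~\eqref{eq: cut in H} forces $s=n$ and $q=0$.
A conflict-free set of $n$ pairs gives exactly one color to each vertex of $F$, and different colors to adjacent vertices.
\end{proof}

\myparagraph{Walls.}
The \emph{wall} $\wall(r)$ has vertex set $[r]\times[2r]$. It has all \emph{horizontal} edges from $(i,j)$ to $(i,j+1)$,
and those \emph{vertical} edges from $(i,j)$ to $(i+1,j)$ for which $i+j$ is even (see Figure~\ref{fig: wall}).
The $r$ vertices $(i,1)$ are its \emph{ports}. All degrees are at most $3$, and ports have degree at most~$2$.

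For $i\in[r]$, \emph{row} $i$ is the set $\{i\}\times[2r]$, and \emph{column} $i$ is the set $[r]\times\{2i-1,2i\}$.
The rows are pairwise disjoint, and so are the columns. Each of them induces a connected subgraph, and every row meets every column.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.6]
\fill[gray!25] (4.7,0.7) rectangle (6.3,4.3);
\foreach \j in {1,3,5,7} {\draw (\j,1)--(\j,2) (\j,3)--(\j,4);}
\foreach \j in {2,4,6,8} {\draw (\j,2)--(\j,3);}
\foreach \i in {1,...,4} {\draw[line width=1.8pt] (1,\i)--(8,\i);}
\draw[line width=1.8pt] (1,1)--(1,2) (2,2)--(2,3) (1,3)--(1,4);
\foreach \i in {1,...,4} {
  \foreach \j in {2,...,8} {\fill (\j,\i) circle (3.5pt);}
  \draw[fill=white] (1,\i) circle (5pt);
}
\end{tikzpicture}
\caption{The wall $\wall(4)$, with white ports and one column shaded. Thick edges form the tree from Lemma~\ref{lem: wall}(i).}
\label{fig: wall}
\end{figure}

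\begin{lemma}\label{lem: wall}
The wall $\wall=\wall(r)$ has the following properties:
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item $\stc(\wall)\le 6r$.
\item For every $X\subseteq V(\wall)$, one of the sets $X$ and $V(\wall)\setminus X$ contains at most $|\partial_\wall X|$ ports.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Take all horizontal edges and one vertical edge between each two consecutive rows. Let $e$ be an edge of this tree, with an endpoint in row $i$.
The rows before row $i$ lie together in one shore of $e$, and so do the rows after it. Hence each edge between the two shores is incident with
one of the $2r$ vertices of row $i$.

(ii) This is trivial if $|\partial_\wall X|\ge r$. Otherwise some column contains no edge of $\partial_\wall X$, and by symmetry we may assume that this column
is disjoint from $X$. The row of any port in $X$ meets this column, so it contains an edge of $\partial_\wall X$. Different ports have different rows.
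\end{proof}

\myparagraph{The reduction.}
Let
\[
 M=18n+1,\qquad D=Md,\qquad K=Mk+18n .
\]
We build a graph $G$ in three steps:
\begin{itemize}[nosep]
\item For each $x\in V(H)$, take a copy $\wall_x$ of $\wall(2D)$. Call $D$ of its ports \emph{sockets} and the other $D$ \emph{markers}.
\item For each edge $xy$ of $H$, add $M$ edges, called \emph{links}, between sockets of $\wall_x$ and sockets of $\wall_y$.
Since $H$ is $d$-regular, we can do this so that each socket is on exactly one link.
\item Add three new paths $P_0,P_1,P_2$ that start at a common vertex $c$ and are otherwise disjoint.
After $c$, the path $P_i$ has one vertex $p_{i,x}$ for each $x\in V(H)$, in any order.
Match $p_{0,x},p_{1,x},p_{2,x}$ to three different markers of $\wall_x$.
The $18n$ edges added in this step are the \emph{frame edges}.
\end{itemize}

\smallskip
Each port receives at most one new edge, so $G$ has maximum degree $3$. It is connected, has $O(n^5)$ vertices, and can be constructed in polynomial time.
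Theorem~\ref{thm: main} therefore follows from this equivalence:
\begin{description}
\item{$(\ast)$} $F$ is $3$-colorable if and only if $\stc(G)\le K$.
\end{description}

\myparagraph{Correctness.}
We take the two directions of $(\ast)$ in turn.

\medskip\noindent
($\Rightarrow$)
Let $V_0,V_1,V_2$ be the partition from Lemma~\ref{lem: dense}(i). Form a spanning tree $T$ of $G$ from
the paths $P_0,P_1,P_2$, a spanning tree of each wall as in Lemma~\ref{lem: wall}(i), and, for each $i$ and $x\in V_i$, the edge from $p_{i,x}$ to $\wall_x$.
Each wall is attached to the rest of $T$ by a single edge.
Consider an edge $e$ of $T$, and let $X$ be its shore that does not contain $c$.

\mycase{1} $e$ lies in a wall $\wall_x$. Then $X\subseteq V(\wall_x)$. The cut $\partial_G X$ has at most $12D$ edges inside $\wall_x$, by Lemma~\ref{lem: wall}(i),
and at most $2D$ edges that leave $\wall_x$. Since $n\ge24$, we have $14d\le 42n\le k$, so $|\partial_G X|\le 14Md\le K$.

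\mycase{2} $e$ is a frame edge. Then each wall lies entirely inside or entirely outside $X$. As $X$ is contained in one component of $T-c$,
the set $S=\{x : V(\wall_x)\subseteq X\}$ is contained in one part $V_i$. The cut $\partial_G X$ consists of $M|\partial_H S|\le Mk$ links and at most $18n$ frame edges, so
$|\partial_G X|\le K$.

\medskip\noindent
($\Leftarrow$)
Let $T$ be a spanning tree of $G$ with congestion at most $K$. There are $3nD$ markers, so Lemma~\ref{lem: balanced} gives a shore $X$ of some edge of $T$
that contains between $nD$ and $2nD$ of them. We have $|\partial_G X|\le K$, and we will round $X$ to a balanced cut of $H$.

The set $X$ divides each wall $\wall_x$ into two parts, $V(\wall_x)\cap X$ and $V(\wall_x)\setminus X$. By Lemma~\ref{lem: wall}(ii), we can choose one of them
whose number of ports is at most the number of edges of $\partial_G X$ inside $\wall_x$. Call the ports in the chosen part \emph{stray}, and
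let $S$ be the set of all $x\in V(H)$ for which the chosen part is $V(\wall_x)\setminus X$. Then
\begin{equation}\label{eq: rounding}
 \text{a non-stray port of $\wall_x$ lies in $X$ if and only if $x\in S$.}
\end{equation}

Suppose that there are $a$ stray sockets and $b$ stray markers in total. The walls contain at least $a+b$ edges of $\partial_G X$.
Of the $M|\partial_H S|$ links that represent edges of $\partial_H S$, at most $a$ have a stray endpoint, and by~\eqref{eq: rounding} all the others belong to $\partial_G X$.
Adding these two counts,
\begin{equation}\label{eq: lower bound}
 |\partial_G X| \;\ge\; (a+b)+(M|\partial_H S|-a) \;=\; M|\partial_H S|+b .
\end{equation}

The surplus $b$ pays for making $S$ balanced. By~\eqref{eq: rounding}, the number of markers in $X$ differs from $D|S|$ by at most $b$, so
$n-b/D\le|S|\le 2n+b/D$. Thus, by adding or removing at most $b/D$ vertices, we can turn $S$ into a set $S'\subseteq V(H)$ with $n\le|S'|\le2n$.
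Each of these vertices changes the size of the cut in $H$ by at most $d=D/M$. Together with~\eqref{eq: lower bound}, this gives
\begin{equation}\label{eq: final}
 M|\partial_H S'| \;\le\; M|\partial_H S|+b \;\le\; |\partial_G X| \;\le\; K \;<\; M(k+1).
\end{equation}
So $|\partial_H S'|\le k$, and $F$ is $3$-colorable by Lemma~\ref{lem: dense}(ii). This proves $(\ast)$ and Theorem~\ref{thm: main}. \qed

\myparagraph{Regular graphs.}
The theorem also holds for simple $3$-regular graphs. While $G$ has a vertex $v$ of degree less than $3$, take a new copy of the complete graph on four vertices,
subdivide one of its edges, and join the subdividing vertex to $v$. The joining edge is a bridge, so it lies in every spanning tree and has congestion $1$.
Tree edges inside the copy have congestion at most $7\le K$, and the congestion of the other tree edges is unaffected. Hence $(\ast)$ is preserved.

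%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
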